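\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\rphis}[5]{\,_{#1}\varphi_{#2}\!\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\,;#5\right)}

\begin{document}
\title[The Biedenharn-Elliott identity for $q$-Bessel functions]{A short proof of the Biedenharn-Elliott identity for $q$-Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

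\begin{abstract}
The Biedenharn-Elliott identity for Jackson's third $q$-Bessel function is proved from a three-term relation and one shift of a summation index. No summation or transformation formula is used. The identity is one of three in the main theorem of Groenevelt's paper on $3nj$-symbols and $q$-Bessel functions. The other two, the backcoupling and hexagon identities, are shown to be false as stated for every $q\in(0,1)$, and weaker versions of them are proved. The multivariate Biedenharn-Elliott identity follows by iteration.
\end{abstract}

\maketitle

\section{Introduction}
Jackson's third $q$-Bessel functions, also named after Hahn and Exton, are the $6j$-symbols for the infinite dimensional representations of the quantized function algebra $\mathcal A_q(\mathrm{SU}(2))$, see \cite{Gr14}. Starting from this fact, Groenevelt \cite[Theorem 3.6]{Gr} states three identities for them: (i) a backcoupling identity, (ii) a Biedenharn-Elliott or pentagon identity, and (iii) a hexagon identity. In this paper we give an elementary proof of (ii) for all integer values of the parameters. The theorem cannot be proved in its entirety, because (i) and (iii) are false. We give counterexamples, and we show that both identities become true when they are summed against Clebsch-Gordan coefficients.

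Identity (ii) is a $q$-analog of Graf's product formula, and it has several proofs. Those of Koelink \cite{Koe}, of Kalnins, Miller and Mukherjee \cite{KMM} and of Groenevelt use representation theory. Koelink and Swarttouw \cite{KoeSw} combine a $q$-Weber-Schafheitlin formula from \cite{KooSw} with an expansion of a product of two $q$-Bessel functions from \cite{Sw}, and they estimate a double series to justify an interchange of summations. At integer parameters the $q$-Bessel function is the tetrahedron index of Dimofte, Gaiotto and Gukov \cite{DGG}, see Celoria \cite{Cel}. In that setting Zwegers \cite[Appendix A]{Gar} expands products of $q$-exponential functions, compares coefficients, and then specializes two formal variables, which requires a convergence argument.

The proof given here needs only the defining series. It does not use the $q$-binomial theorem or any other summation formula, it contains no double series, and it treats all integer parameters at once. We check that both sides of the identity satisfy the same three-term relation, and we compare them in a limit where a single term of the sum survives. The use of difference equations for this function is due to \cite{DGG} and Garoufalidis \cite{Gar}; Remark \ref{rem:credit} says precisely what is borrowed.

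Section \ref{sec:Bessel} contains the complete proof of the product formula and is independent of the rest of the paper. In Section \ref{sec:6j} we identify the $6j$-symbols by another limit, and we settle the three identities in terms of $6j$-symbols. Section \ref{sec:3nj} treats the multivariate identity. No result from \cite{Gr} is used in the proofs.\\

\textit{Notations.} Throughout $0<q<1$ and $\N=\{0,1,2,\ldots\}$. For $q$-shifted factorials and $q$-hypergeometric series we follow \cite{GR}; in particular $1/(q;q)_n=0$ for $n<0$. All summation indices run over $\Z$.

\section{$q$-Bessel functions} \label{sec:Bessel}
\subsection{Difference equations}
For $n\in\Z$ and $x>0$ the third $q$-Bessel function is
\[
J_n(x;q)=\sum_k\frac{(-1)^kq^{\frac12k(k+1)}x^{k+\frac n2}}{(q;q)_k(q;q)_{k+n}}.
\]
To avoid square roots we work in base $q^2$. For $a,b\in\Z$ put
\[
B(a,b)=J_b(q^{2a};q^2)=\sum_kt_k(a,b),\qquad
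t_k(a,b)=\frac{(-1)^kq^{k(k+1)+a(2k+b)}}{(q^2;q^2)_k(q^2;q^2)_{k+b}}.
\]
Replacing $k$ by $k+b$ in the series for $B(a,-b)$ gives
\begin{equation} \label{eq:reflection}
B(a,-b)=(-q)^bB(a+b,b).
\end{equation}
The nonzero terms have $2k+b\geq|b|$. So, with $M=(q^2;q^2)_\infty^{-2}\sum_{k}q^{k(k+1)}$,
\begin{equation} \label{eq:Bbound}
|B(a,b)|\leq Mq^{ab}\quad(a,b\geq0),\qquad\lim_{a\to\infty}B(a,b)=\de_{b,0}\quad(b\in\Z).
\end{equation}

For functions $f:\Z^2\to\C$ consider the equations
\begin{align}
f(a,b)&=q^af(a,b-1)+q^bf(a+1,b), \label{eq:A}\\
f(a,b)&=q^bf(a-1,b)+q^af(a,b+1). \label{eq:B}
\end{align}
Interchanging the two variables of $f$ turns one equation into the other.

\begin{lemma} \label{lem:unique}
The function $B$ solves \eqref{eq:A} and \eqref{eq:B}, and $B(a,b)=B(b,a)$. If $f$ is a solution for which $f(a,0)$ has a finite limit $L$ as $a\to\infty$, then $f=LB$.
\end{lemma}
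\begin{proof}
The equations hold term by term:
\[
t_k(a,b)=q^at_k(a,b-1)+q^bt_k(a+1,b)=q^bt_k(a-1,b)+q^at_{k-1}(a,b+1),
\]
which amounts to $1=(1-q^{2k+2b})+q^{2k+2b}=q^{-2k}+(1-q^{-2k})$.

The equations express $f(\cdot,b\pm1)$ in terms of $f(\cdot,b)$, so a solution is determined by $g(a)=f(a,0)$. By \eqref{eq:B} we have $q^af(a,1)=g(a)-g(a-1)$, and then \eqref{eq:A} with $b=1$ reads
\begin{equation} \label{eq:rec}
g(a+1)+g(a-1)=(2-q^{2a})g(a).
\end{equation}
Thus $f$ is determined by $g(0)=f(0,0)$ and $g(1)=f(0,0)+qf(1,1)$. These values do not change when the variables are interchanged, so every solution is symmetric.

By \eqref{eq:rec} the Wronskian $g(a+1)B(a,0)-g(a)B(a+1,0)$ is constant. If $g(a)\to L$, the constant is $0$, because $B(a,0)\to1$. Hence $g$ is a multiple of $B(\cdot,0)$, and the factor is $L$.
\end{proof}

For $a,b,c\in\Z$ define
\[
T(a,b,c)=(-q)^{-c}B(a-c,b-c).
\]
This is symmetric in $a,b$ by Lemma \ref{lem:unique} and in $b,c$ by \eqref{eq:reflection}, so \emph{$T$ is symmetric in all three variables}. The definition and \eqref{eq:A} give
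\begin{gather}
qT(a+1,b+1,c+1)=-T(a,b,c), \label{eq:shift}\\
q^cT(a,b,c)=q^aT(a,b-1,c)+q^bT(a+1,b,c). \label{eq:T}
\end{gather}
From \eqref{eq:Bbound} we obtain
\begin{equation} \label{eq:Tbound}
|T(a,b,c)|\leq Mq^{(a-c)(b-c)-c}\quad(a,b\geq c),\qquad\lim_{a\to\infty}T(a,b,c)=(-q)^{-c}\de_{b,c}.
\end{equation}
By symmetry the estimate implies, for all $a,b,c\in\Z$,
\begin{equation} \label{eq:conv}
|T(a,b,c)|\leq Mq^{-\min(a,b,c)}\leq Mq^{-b},\qquad\sum_kq^k|T(a,b,k)|<\infty.
\end{equation}

\subsection{The product formula}
We prove the formula in a symmetric form.

\begin{thm} \label{thm:main}
For $a,b,u,v,w\in\Z$,
\[
B(a,b)\,T(u,v,w)=\sum_kq^{2k}\,T(a+v,b+u,k)\,T(a+w,u,k)\,T(b+w,v,k).
\]
\end{thm}
\begin{proof}
Call the right hand side $f(a,b)$. This series and the ones below converge absolutely by \eqref{eq:conv}. Write $Y_k=T(a+w,u,k)$ and $Z_k=T(b+w,v,k)$. Relation \eqref{eq:T} at the points $(k,b+w,v)$ and $(a+w,k,u)$ says
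\[
q^kT(b+w-1,v,k)=q^vZ_k-q^{b+w}Z_{k+1},\qquad q^kT(a+w+1,u,k)=q^uY_k-q^{a+w}Y_{k-1}.
\]
Therefore
\begin{align*}
q^af(a,b-1)&=\sum_kq^{k+a}\,T(a+v,b+u-1,k)\,\big(q^vY_kZ_k-q^{b+w}Y_kZ_{k+1}\big),\\
q^bf(a+1,b)&=\sum_kq^{k+b}\,T(a+v+1,b+u,k)\,\big(q^uY_kZ_k-q^{a+w}Y_{k-1}Z_k\big).
\end{align*}
Add these two lines. The terms with $Y_kZ_k$ give $f(a,b)$, by \eqref{eq:T} at $(a+v,b+u,k)$. The remaining two sums cancel by \eqref{eq:shift}, after replacing $k$ by $k+1$ in the second. So $f$ satisfies \eqref{eq:A}. The series is invariant under $(a,u)\leftrightarrow(b,v)$, so $f$ also satisfies \eqref{eq:B}.

Now take $b=0$ and let $a\to\infty$. Each of the first two factors $T$ is bounded by $Mq^{-u}$ and tends to $(-q)^{-u}\de_{k,u}$, while the third does not depend on $a$. By dominated convergence $f(a,0)\to T(w,v,u)$, and Lemma \ref{lem:unique} finishes the proof.
\end{proof}

For $u=0$ the theorem reads
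\begin{equation} \label{eq:product}
B(a,b)B(w,v)=\sum_k(-q)^{2k-b-v}B(k-b,a+v-b)\,B(a+w,k)\,B(k-v,w+b-v).
\end{equation}
Put $(a,w,b,v,k)=(P-Q,Q-R,\nu+\mu_1,\nu+\mu_2,\nu+\mu)$ and replace $q$ by $q^{\frac12}$. The result is the product formula of \cite[Theorem 3.6(ii)]{Gr}.

\begin{cor} \label{cor:product}
For $P,Q,R,\nu,\mu_1,\mu_2\in\Z$,
\begin{multline*}
J_{\nu+\mu_1}(q^{P-Q};q)J_{\nu+\mu_2}(q^{Q-R};q)=\sum_\mu(-1)^{\mu_1+\mu_2}q^{\mu-\frac12(\mu_1+\mu_2)}J_{\nu+\mu}(q^{P-R};q)\\
\times J_{\mu_2-\mu_1+P-Q}(q^{\mu-\mu_1};q)\,J_{\mu_1-\mu_2+Q-R}(q^{\mu-\mu_2};q).
\end{multline*}
\end{cor}

\begin{remark} \label{rem:credit}\*
\begin{enumerate}[(i)]
\item In base $q^2$, $B(a,b)$ is the tetrahedron index $I_\Delta(-a,b)$ of \cite{DGG}, and $T$ is its symmetric version from \cite{GHRS}, see also \cite{GHHR}. Garoufalidis \cite[\S\S3--4]{Gar} studies \eqref{eq:A} and \eqref{eq:B} for formal $q$-series. He shows that the solution space has rank two, deduces a symmetry from this, and singles out $I_\Delta$ up to a factor by a condition on $q$-degrees. Lemma \ref{lem:unique} is an analytic variant of these results. In \cite[Appendix A]{Gar}, $q$-holonomic recursions are named as one of the ways to prove the pentagon identity. Our contribution is the explicit argument for Theorem \ref{thm:main}, which we have not found in the literature.
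\item The formula of Koelink and Swarttouw \cite[(1.5)]{KoeSw} also allows non-integer parameters, subject to two inequalities. Like \cite{Gr}, we consider integer parameters only.
\end{enumerate}
\end{remark}

\section{$6j$-symbols and $q$-Bessel functions} \label{sec:6j}
We now connect the product formula with tensor product representations, and we examine the other two identities.

\subsection{The quantum algebra $\mathcal A_q(\mathrm{SU}(2))$}
As a $*$-algebra, $\mathcal A_q(\mathrm{SU}(2))$ has two generators $\al$ and $\ga$. Its coassociative comultiplication is given by
\[
\Delta(\al)=\al\otimes\al-q\ga^*\otimes\ga,\qquad\Delta(\ga)=\ga\otimes\al+\al^*\otimes\ga,
\]
and it has a $*$-representation on $\ell^2(\N)$ with $\al e_n=\sqrt{1-q^{2n}}\,e_{n-1}$ and $\ga e_n=q^ne_n$. It acts on tensor products through $\Delta$. For $x,m,l\in\N$ the Clebsch-Gordan coefficients $C_{x,m,m+l}=C_{x,m+l,m}$ are the normalized Wall polynomials
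\begin{equation} \label{eq:C}
(-q^{l+1})^{x-m}\sqrt{\frac{(q^{2l+2};q^2)_\infty(q^{2l+2};q^2)_m}{(q^2;q^2)_m(q^2;q^2)_x}}\rphis{2}{1}{q^{-2m},0}{q^{2l+2}}{q^2,q^{2x+2}},
\end{equation}
and $C_{x,m,n}=0$ if an index is negative. The definition of the $6j$-symbols rests on Koornwinder's decomposition \cite{Koo}, which we use in the normalization of \cite[\S II.A]{Gr14}: the vectors $e_{x,p}=\sum_mC_{x,m,m+p}\,e_m\otimes e_{m+p}$, with $x\in\N$ and $p\in\Z$, form an orthonormal basis of $\ell^2(\N)^{\otimes2}$, and
\begin{equation} \label{eq:action}
\al e_{x,p}=\sqrt{1-q^{2x}}\,e_{x-1,p},\qquad\ga e_{x,p}=q^xe_{x,p-1}.
\end{equation}

We need two limits. For $x\in\N$ and $d,r\in\Z$,
\begin{equation} \label{eq:limits}
\lim_{N\to\infty}C_{x,N,x}=1,\qquad\lim_{N\to\infty}C_{N+d,N,N+r}=(-q)^dB(d,r).
\end{equation}
For the first, put $m=x$ in \eqref{eq:C} and let $l\to\infty$. The square root tends to $1/(q^2;q^2)_x$, and the series tends to $(q^2;q^2)_x$ by the terminating $q$-binomial theorem \cite[(II.4)]{GR}. The second is a case of the limit in \cite[Proposition A.1]{KooSw}. For $r\geq0$ it can be taken termwise in \eqref{eq:C}, because $(q^{-2N};q^2)_kq^{2Nk}$ tends to $(-1)^kq^{k(k-1)}$ and has modulus at most $q^{k(k-1)}$. For $r<0$ it then follows from $C_{x,m,n}=C_{x,n,m}$ and \eqref{eq:reflection}.

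\subsection{$6j$-symbols}
For $c\in\Z$ let $H_c$ be the closed span of the vectors $e_n\otimes e_m\otimes e_k$ with $n-m+k=c$. Define unitary operators $V_c,W_c:\ell^2(\N)^{\otimes2}\to H_c$ by
\[
V_c(e_n\otimes e_y)=e_n\otimes e_{y,c-n},\qquad W_c(e_y\otimes e_k)=e_{y,k-c}\otimes e_k.
\]
The two coupled bases of \cite[\S3.1]{Gr} are $e^{1(23)}_{x,p,r}=V_{x-r}e_{x,p}$ and $e^{(12)3}_{x,p,r}=W_{x-r}e_{x,p}$, and the $6j$-symbols are their inner products. The following evaluation is due to Groenevelt \cite{Gr14}. In our proof a limit replaces the generating function used in \cite[Proposition 3.4]{Gr}.

\begin{prop} \label{prop:6j}
For $x,x'\in\N$ and $p,p',r,r'\in\Z$,
\[
\big\langle e^{1(23)}_{x,p,r},e^{(12)3}_{x',p',r'}\big\rangle=\de_{x,x'}\de_{r,r'}\,(-q)^{p-p'}B(p-p',r).
\]
\end{prop}
\begin{proof}
The spaces $H_c$ are mutually orthogonal, so we may assume $x-r=x'-r'=c$. By \eqref{eq:action}, the formula for $\Delta(\ga)$ and coassociativity, both $V_c$ and $W_c$ intertwine the actions of $\ga$. So the unitary operator $W_c^*V_c$ commutes with $\ga$, and hence with $\ga^*$. By \eqref{eq:action} the inner product therefore vanishes unless $x=x'$, and in that case it depends on $p,p'$ only through $d=p-p'$.

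Take $p=x-N$ and let $N\to\infty$. The coefficient of $\varepsilon_N=e_N\otimes e_{N+r}\otimes e_x$ in the unit vector $e^{1(23)}_{x,x-N,r}$ is $C_{x,N,x}C_{x,N+r,x}$, which tends to $1$. Thus $\|e^{1(23)}_{x,x-N,r}-\varepsilon_N\|\to0$, and by \eqref{eq:limits} the inner product equals
\[
\lim_{N\to\infty}\big\langle\varepsilon_N,e^{(12)3}_{x,x-N-d,r}\big\rangle=\lim_{N\to\infty}C_{x,N+d,x}\,C_{N+d,N,N+r}=(-q)^dB(d,r).\qedhere
\]
\end{proof}

Following \cite{Gr} we label the $6j$-symbols by six integers:
\begin{equation} \label{eq:R}
\begin{split}
R^{x,a,b,c}_{p,p'}&=(-q)^{p+p'-a-c}B(p+p'-a-c,\,x-a+b-c)\\
&=(-q)^{p+p'}\,T(x+b,\,a+c,\,p+p').
\end{split}
\end{equation}
This expression is invariant under $p\leftrightarrow p'$ and under $a\leftrightarrow c$. By \eqref{eq:Tbound} and the symmetry of $T$,
\begin{equation} \label{eq:Rbound}
|R^{x,a,b,c}_{p,p'}|\leq Mq^{|p+p'-\min(x+b,a+c)|},
\end{equation}
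so $\sum_{p'}|R^{x,a,b,c}_{p,p'}|$ is bounded uniformly in the other five labels. Expand $e^{1(23)}_{x,p-a,x-a+b-c}$ in the other basis and take the coefficient of $e_a\otimes e_b\otimes e_c$. This gives
\begin{equation} \label{eq:recouple}
C_{x,a,p}\,C_{p,b,c}=\sum_{p'}R^{x,a,b,c}_{p,p'}\,C_{x,p',c}\,C_{p',a,b},
\end{equation}
a $q$-analog of a formula of Erd\'elyi, see \cite{DCK}, \cite{Gr14}. It holds for all integer labels, since both sides vanish if one of $x,a,b,c$ is negative.

\subsection{Identities}
We start with the Biedenharn-Elliott identity.

\begin{thm} \label{thm:BE}
For all integer labels,
\[
R^{x,n_1,n_2,p_1}_{r_1,p_2}R^{x,p_2,n_3,n_4}_{p_1,r_2}=\sum_pR^{r_1,n_2,n_3,n_4}_{p_1,p}R^{x,n_1,p,n_4}_{r_1,r_2}R^{r_2,n_1,n_2,n_3}_{p,p_2}.
\]
\end{thm}
\begin{proof}
Multiply \eqref{eq:product} by $(-q)^{a+w}$, and substitute $k=x-n_1+p-n_4$ and
\begin{align*}
a&=r_1+p_2-n_1-p_1,&b&=x-n_1+n_2-p_1,\\
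w&=p_1+r_2-p_2-n_4,&v&=x-p_2+n_3-n_4.
\end{align*}
By \eqref{eq:R} the five factors become the five $6j$-symbols, in the same order.
\end{proof}

Parts (i) and (iii) of \cite[Theorem 3.6]{Gr} assert that
\begin{gather}
R^{x,n_1,n_2,n_3}_{p_1,p_2}\overset?=\sum_pR^{x,n_1,n_3,n_2}_{p_1,p}R^{x,n_3,n_1,n_2}_{p,p_2}, \label{eq:back}\\
\sum_rR^{x,p_1,n_3,n_4}_{p_2,r}R^{r,n_2,n_1,n_3}_{p_3,p_1}R^{x,p_3,n_2,n_4}_{p_4,r}\overset?=\sum_rR^{x,n_1,n_2,p_2}_{r,p_1}R^{r,n_2,n_4,n_3}_{p_2,p_4}R^{x,n_1,n_3,p_4}_{r,p_3}. \label{eq:hex}
\end{gather}

\begin{prop} \label{prop:false}
For every $q\in(0,1)$, each of \eqref{eq:back} and \eqref{eq:hex} fails for some labels in $\N$.
\end{prop}
\begin{proof}
Let $\sigma=\sum_kq^{2k}B(k,0)^2$. This number is finite by \eqref{eq:conv} and positive by \eqref{eq:Bbound}.

In \eqref{eq:back} take $p_1=p_2=N$ and all other labels $0$. The right hand side equals $\sigma$ for every $N$. The left hand side is $q^{2N}B(2N,0)$, which tends to $0$ as $N\to\infty$.

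In \eqref{eq:hex} take $n_1=2N$, $p_2=p_4=N$ and all other labels $0$. With $k=r+N$ on the left, the two sides are
\[
\sum_kq^{2k}B(k,0)^2B(k+N,0)\qquad\text{and}\qquad q^{2N}\sum_rq^{2r}T(0,3N,r)^2\,T(r,0,2N).
\]
The first tends to $\sigma$ by dominated convergence. By \eqref{eq:Rbound} and \eqref{eq:conv} the second has modulus at most $M^3q^{2N}\sum_rq^{2|r|}$, which tends to $0$.
\end{proof}

The same labels refute the versions of \eqref{eq:back} and \eqref{eq:hex} that are written in terms of $J_\nu$ in \cite{Gr}. For instance, the first of these would say $J_0(q^{2N};q)=q^{-N}\sum_kq^kJ_0(q^k;q)^2$, where the left hand side tends to $1$ and the right hand side to infinity.

Groenevelt's argument with binary trees does prove the following weaker statements.

\begin{prop} \label{prop:weak}
Let $D$ and $E$ be the differences between the two sides of \eqref{eq:back} and of \eqref{eq:hex}, respectively. For all integer values of the remaining labels,
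\[
\sum_{p_2}D\,C_{x,p_2,n_3}C_{p_2,n_1,n_2}=0,\qquad\sum_{p_3,p_4}E\,C_{x,p_3,p_4}C_{p_3,n_1,n_3}C_{p_4,n_2,n_4}=0.
\]
\end{prop}
\begin{proof}
We apply \eqref{eq:recouple} repeatedly, together with $C_{x,m,n}=C_{x,n,m}$ and the two symmetries of $R$. All series converge absolutely by \eqref{eq:Rbound} and $|C_{x,m,n}|\leq1$.

Expanding $C_{x,n_1,p_1}C_{p_1,n_2,n_3}$ in one step produces the left hand side of \eqref{eq:back} as coefficient. Expanding it in two steps, by way of $C_{x,p,n_2}C_{p,n_1,n_3}$, produces the right hand side. Similarly, expand $C_{x,p_1,p_2}C_{p_1,n_1,n_2}C_{p_2,n_3,n_4}$ in three steps. The route through
\[
C_{x,r,n_4}C_{r,p_1,n_3}C_{p_1,n_1,n_2}\quad\text{and}\quad C_{x,r,n_4}C_{r,p_3,n_2}C_{p_3,n_1,n_3}
\]
produces the left hand side of \eqref{eq:hex}, and the route through
\[
C_{x,n_1,r}C_{r,n_2,p_2}C_{p_2,n_3,n_4}\quad\text{and}\quad C_{x,n_1,r}C_{r,n_3,p_4}C_{p_4,n_2,n_4}
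\]
produces the right hand side.
\end{proof}

\begin{remark}\*
\begin{enumerate}[(i)]
\item One cannot conclude $D=E=0$ from Proposition \ref{prop:weak}. The orthogonality of the Clebsch-Gordan coefficients requires a summation over the labels $n_i$, and $D$ and $E$ depend on these labels. In terms of vectors, a flip of two adjacent tensor factors does not preserve the spaces $H_c$. No flip occurs in the Biedenharn-Elliott identity.
\item The factorization of the $q$-Hankel transform and the Yang-Baxter equation in \cite[Remark 3.7]{Gr} are deduced from \eqref{eq:back} and \eqref{eq:hex}, so those two deductions are not valid.
\end{enumerate}
\end{remark}

\section{$3nj$-symbols} \label{sec:3nj}
Let $k\geq1$, $x\in\Z$, $\bn\in\Z^{k+2}$ and $\br,\bs,\bt\in\Z^k$. The two families of $3nj$-symbols in \cite[\S4.2]{Gr} are the coefficients obtained from $k$ successive recouplings \eqref{eq:recouple}, namely
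\[
R^{x,\bn}_{\br,\bs}=\prod_{j=1}^kR^{x,s_{j-1},n_{j+1},r_{j+1}}_{r_j,s_j},\qquad
S^{x,\bn}_{\bt,\bs}=\prod_{j=1}^kR^{s_{j+1},n_1,t_{j-1},n_{j+2}}_{t_j,s_j},
\]
where $s_0=n_1$, $t_0=n_2$, $r_{k+1}=n_{k+2}$ and $s_{k+1}=x$. By \eqref{eq:R},
\[
R^{x,\bn}_{\br,\bs}=(-q)^{r_1+s_k-n_1-n_{k+2}}\prod_{j=1}^kB(r_j-r_{j+1}+s_j-s_{j-1},\ x+n_{j+1}-r_{j+1}-s_{j-1}),
\]
and the last product is Groenevelt's multivariate $q$-Bessel function in base $q^2$. His multivariate Biedenharn-Elliott identity \cite[Theorem 4.7]{Gr} is not affected by Proposition \ref{prop:false}, since it follows from Theorem \ref{thm:BE} alone.

\begin{thm}
Let $k\geq2$, $\br'=(r_2,\ldots,r_k)$ and $\bn'=(n_2,\ldots,n_{k+2})$. Then
\[
R^{x,\bn}_{\br,\bs}=\sum_{\bt\in\Z^{k-1}}S^{x,\bn}_{(\bt,r_1),\bs}\,R^{r_1,\bn'}_{\br',\bt},
\]
and the series converges absolutely.
\end{thm}
\begin{proof}
Put $U_j=R^{x,n_1,t_{j-1},r_{j+1}}_{r_1,s_j}$. Then $U_1$ is the first factor of $R^{x,\bn}_{\br,\bs}$, and $U_k$ is the last factor of $S^{x,\bn}_{(\bt,r_1),\bs}$. For $1\leq j\leq k-1$, Theorem \ref{thm:BE} gives
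\[
U_j\,R^{x,s_j,n_{j+2},r_{j+2}}_{r_{j+1},s_{j+1}}=\sum_{t_j}R^{r_1,t_{j-1},n_{j+2},r_{j+2}}_{r_{j+1},t_j}\,U_{j+1}\,R^{s_{j+1},n_1,t_{j-1},n_{j+2}}_{t_j,s_j}.
\]
This replaces $U_j$ and the $(j+1)$-th factor of $R^{x,\bn}_{\br,\bs}$ by $U_{j+1}$ and the $j$-th factors of $R^{r_1,\bn'}_{\br',\bt}$ and $S^{x,\bn}_{(\bt,r_1),\bs}$. Applying it for $j=1,\ldots,k-1$ proves the formula. For absolute convergence, bound $|S^{x,\bn}_{(\bt,r_1),\bs}|$ by $M^k$ and use \eqref{eq:Rbound} to sum $|R^{r_1,\bn'}_{\br',\bt}|$ over $t_{k-1},\ldots,t_1$, in this order.
\end{proof}

\end{document}
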